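\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathpazo}
\usepackage[T1]{fontenc}
\usepackage[margin=.9in]{geometry}
\usepackage[font={it,small}]{caption}
\usepackage{natbib,enumitem,tikz}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{When Is Perfect Alignment Optimal?\\ Delegation by Users Who Misperceive Generative AI}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study delegation to generative artificial intelligence (GenAI) in the model of He, Shorrer, and Xia, where users perceive only a fraction $r$ of the GenAI's bias and project a fraction $\rho$ of their own tastes onto it. They show that each misperception alone causes over-delegation, and give an example in which better alignment hurts a user. We treat both misperceptions together, for an arbitrary bias function. We give a necessary and sufficient condition for over-delegation and a tight bound on its cost. Our main result finds the exact set of $(r,\rho)$ for which perfect alignment maximizes welfare in every normal population and for every distribution of attention costs. The condition is $\rho\le\bar\rho(r)$, where $\bar\rho(r)=1-1/\sqrt3\approx0.42$ for $r\le1/\sqrt3$, and $\bar\rho$ then declines to about one third. Above this boundary, when $r>0$, a deliberately misaligned GenAI can beat both the aligned one and no GenAI at all. With $d$-dimensional tastes the boundary is at most about $1/d$.
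\end{abstract}

\section{Introduction}

People increasingly let generative artificial intelligence (GenAI) make economic choices for them, and developers work to align those choices with what the average user wants. The benefit of this work depends on who ends up delegating. That in turn depends on what users believe the GenAI will do.

\citet{HSX}, henceforth HSX, document two errors in these beliefs. Users underestimate how far the GenAI is from the average person (\emph{anthropomorphic projection}), and they expect it to share their individual tastes (\emph{self-projection}). HSX also build a delegation model in which users perceive a fraction $r$ of the GenAI's bias and project a fraction $\rho$ of their type. They characterize delegation when the bias averages to zero. Their welfare analysis takes one error at a time, assuming either identical users or an unbiased GenAI. In each case users over-delegate, and in the first case an example shows that a less biased GenAI can leave them worse off.

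This paper analyzes the model with both errors, heterogeneous users, and an arbitrary bias function. We first show that the errors do not simply reinforce each other. Every user weakly over-delegates to every GenAI if and only if $r+\rho=1$. The population as a whole does so if and only if $r+\rho\le1$. We also show that the example of HSX is the rule: whenever beliefs are wrong and $r>0$, every normal population is hurt by some improvement in alignment.

Since welfare is not monotone in alignment, it is natural to ask whether perfect alignment is even the right target. Our main result, Theorem~\ref{thm:main}, answers this for all $(r,\rho)$. There is an explicit curve $\bar\rho(r)$ such that, for $\rho\le\bar\rho(r)$, the perfectly aligned GenAI is strictly better than every other GenAI and strictly better than no GenAI. This holds for every variance of tastes and every distribution of attention costs. The conclusion fails at every point above the curve. The theorem applies to tastes of any dimension.

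Two further results complete the analysis. If $r+\rho\le1$ and users share one outside option, then misalignment is never useful, on either side of the curve: the designer should deploy the aligned GenAI or none. For general unimodal populations, exact optimality of perfect alignment is false, and we find the best constant with which it holds approximately.

\subsection{Related Literature}

The model and the closest results are due to HSX. Proposition~\ref{prop:over} extends the over-delegation conclusions of their Propositions 1--3. Proposition~\ref{prop:harm} and Theorem~\ref{thm:main} replace their Example 1 with exact characterizations, and speak to their closing question about design principles for such users.

Several papers show that a better AI need not produce better outcomes. In \citet{Sun}, higher accuracy can lower the welfare of an overconfident user by encouraging excess investment. In \citet{Huang}, a more capable AI can lower a worker's value to an institution, and the main findings persist under miscalibrated beliefs. \citet{Bansal} and \citet{Greenwood} show that the best stand-alone algorithm need not be the best teammate or delegate, because it is used only on some instances. \citet{FL} study how to restrict an AI whose alignment is unknown. We differ in giving a necessary and sufficient condition on users' misperceptions for the aligned AI to be globally optimal. To our knowledge, no such condition was available in this model.

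More broadly, self-projection is a relative of projection bias \citep{LOR}. The idea that a wasteful burden can raise welfare by changing who participates goes back at least to \citet{NZ}. Our proofs use classical facts about normal distributions, stated in the appendix. \citet{MO} use related log-concavity arguments for normal vectors truncated to a ball.

\section{Theoretical Framework}

\subsection{A Model of Delegation under Both Misperceptions}

An agent has a type $\theta\in\R^d$ and faces an unobserved decision problem $\omega\in\R^d$, with $\E[\omega]=0$ and $0<\E|\omega|^2<\infty$. Action $a$ gives utility $-|a-\omega-\theta|^2$. If the agent delegates, the GenAI chooses $\omega+b(\omega)$, where the \emph{bias} $b$ is any square-integrable function. The GenAI is \emph{perfectly aligned} if $b=0$ almost surely. The agent believes that it chooses $\omega+rb(\omega)+\rho\theta$, where $r,\rho\in[0,1]$. Beliefs are correct when $(r,\rho)=(1,0)$. We write
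\[
s=1-\rho,\qquad \mu=\E[b(\omega)],\qquad v=\E|b(\omega)-\mu|^2 .
\]
Every pair $(\mu,v)\in\R^d\times[0,\infty)$ arises from some affine $b$. The true and perceived losses from delegating are
\[
L(\theta)=v+|\mu-\theta|^2,\qquad \hat L(\theta)=r^2v+|r\mu-s\theta|^2 .
\]

An agent who does not delegate follows their best plan for deciding alone. Let $M$ be the expected loss from this plan, including attention costs. The agent knows $M$ and delegates if and only if $\hat L(\theta)<M$. We assume only that $M$ is positive and bounded, and that $M$, $\theta$, and $\omega$ are independent. Let $\bar m$ be the essential supremum of $M$.

The model of HSX is the case where $d=1$, both $\theta$ and $\omega$ are normal, and the agent can pay a random cost $c$ for a normal signal of $\omega$ with noise variance $\sigma_e^2$. There,
\[
M=\min\Big\{\sigma_\omega^2,\ c+\frac{\sigma_e^2\sigma_\omega^2}{\sigma_e^2+\sigma_\omega^2}\Big\}.
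\]

\subsection{The Value of Access}

Relative to a world without GenAI, the population's average gain is
\[
V(b)=\E\big[(M-L(\theta))\,\one\{\hat L(\theta)<M\}\big].
\]
Withdrawing the GenAI has value zero. We write $V^*(b)=\E[(M-L(\theta))^+]$ for the value under correct beliefs, so $V(b)\le V^*(b)$. A \emph{normal environment} consists of a type distribution $\mathcal N(0,\sigma^2I_d)$ with $\sigma>0$ and an arbitrary distribution of $M$.

\section{Results}

\subsection{When Do Agents Over-Delegate?}

We say that agents \emph{uniformly over-delegate} if, for all $\theta\in\R^d$ and $m>0$, an agent with type $\theta$ and $M=m$ who would delegate under correct beliefs also delegates under $(r,\rho)$. An agent's \emph{total loss} is $L(\theta)$ if they delegate and $m$ otherwise.

\begin{proposition}\label{prop:over}
\begin{enumerate}[label=(\roman*)]
\item Agents uniformly over-delegate if and only if
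\begin{equation}\label{eq:over}
(r-s)^2|\mu|^2\le(1-r^2)(1-s^2)\,v .
\end{equation}
This holds for every $b$ if and only if $r+\rho=1$.
\item Fix a normal environment. The share of agents who delegate is at least its level under correct beliefs, for every $b$, if and only if $r+\rho\le1$.
\item Suppose $r,s,v>0$, and let $K=r^2+s^2+(r-s)^2|\mu|^2/v$. The supremum over $(\theta,m)$ of the ratio of total loss to total loss under correct beliefs is
\[
\frac{K+\sqrt{K^2-4r^2s^2}}{2r^2s^2}.
\]
\end{enumerate}
\end{proposition}

Condition \eqref{eq:over} always holds when $\mu=0$, and the ratio in (iii) is then $1/\min\{r,s\}^2$. Systematic bias changes both conclusions. If $b\equiv\mu$, the GenAI is perfect for type $\theta=\mu$, yet this type expects to lose $(r-s)^2|\mu|^2$ and may refuse to delegate. The exception, $r+\rho=1$, is the weighted-average specification that HSX reject in their data.

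\subsection{When Can Better Alignment Hurt?}

Replacing $b$ by $\gamma b$ with $0<\gamma<1$ brings the GenAI closer to the average ideal action in every problem.

\begin{proposition}\label{prop:harm}
Fix a normal environment. There exist $b$ and $\gamma\in(0,1)$ with $V(\gamma b)<V(b)$ if and only if $r>0$ and $(r,\rho)\ne(1,0)$.
\end{proposition}

So the harm that HSX find for identical agents survives averaging over types, and self-projection alone is enough to produce it. It is absent when $r=0$, because delegation then does not respond to the bias.

\subsection{When Is Perfect Alignment Optimal?}

To state the main result, let
\[
H_d(x)=\sum_{i=0}^\infty x^i\prod_{l=1}^i\frac{d+2}{d+2+2l},\qquad
\Psi_d(\kappa)=\inf_{x>0}\Big\{(1-\kappa)^2H_d(x)+\frac{\kappa^2}{x}\Big\}\quad(0\le\kappa<1),
\]
and let $\rho_d=1-\sqrt{d/(d+2)}$. For $r\le1-\rho_d$, set $\bar\rho_d(r)=\rho_d$. For $r>1-\rho_d$, let $\bar\rho_d(r)$ be the solution $\rho\in(1-r,\rho_d)$ of
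\begin{equation}\label{eq:boundary}
\Big(1+\frac d2\Big)\rho(2-\rho)=\Psi_d\Big(\frac{r+\rho-1}{r}\Big).
\end{equation}
Lemma~\ref{lem:boundary} shows that this solution exists, is unique, and strictly decreases in $r$.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $r,\rho\in[0,1]$.
\begin{enumerate}[label=(\roman*)]
\item If $\rho\le\bar\rho_d(r)$, then $V(0)>\max\{V(b),0\}$ in every normal environment and for every $b$ that is not perfectly aligned.
\item If $\rho>\rho_d$, then for every distribution of $M$ we have $V(0)<0$ for all large enough $\sigma$.
\item If $\rho>\bar\rho_d(r)$ and $r>0$, then $V(b)>\max\{V(0),0\}$ for some normal environment and some $b$. When $d=1$, the environment can be chosen within the model of HSX, with $c$ drawn from a strictly positive density.
\end{enumerate}
Hence, among all GenAIs and withdrawal, perfect alignment is optimal in every normal environment if and only if $\rho\le\bar\rho_d(r)$.
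\end{theorem}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=10cm,y=8cm]
\fill[gray!20] (0,0)--(0,.4226)--(.5774,.4226)--(.645,.403)--(.719,.385)--(.800,.367)--(.889,.351)--(1,.3335)--(1,0)--cycle;
\draw[very thick] (0,.4226)--(.5774,.4226)--(.645,.403)--(.719,.385)--(.800,.367)--(.889,.351)--(1,.3335);
\draw[dashed] (.3,.7)--(1,0);
\draw[->] (0,0)--(1.05,0) node[right]{$r$};
\draw[->] (0,0)--(0,.72) node[above]{$\rho$};
\node[left] at (0,.4226) {\small $1-1/\sqrt3$};
\node[right] at (1,.3335) {\small $\approx0.334$};
\foreach \a/\b in {0/{0},.5774/{1/\sqrt3},1/{1}} \draw (\a,0)--(\a,-.01) node[below]{\small $\b$};
\node at (.47,.17) {\small perfect alignment always optimal};
\node at (.76,.52) {\small not always optimal};
\node[right] at (.34,.67) {\small $r+\rho=1$};
\foreach \a/\b in {.154/.368,.161/.442,.145/.459,.204/.347,.161/.435,.105/.493,.170/.383,.130/.149,.078/.401} \fill (\a,\b) circle (1.4pt);
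\end{tikzpicture}
\caption{The boundary $\bar\rho_1(r)$, evaluated numerically. Dots are the estimates of $(r,\rho)$ for the nine tasks in HSX, using their OLS estimates of $\rho$.}\label{fig:phase}
\end{figure}

Figure~\ref{fig:phase} shows the case $d=1$. The flat part of the boundary has a simple explanation. Suppose $b=0$, $M=m$, and tastes are very dispersed. Delegators are then nearly uniform on the interval $|\theta|<\sqrt m/s$. Each avoids a loss of $m$, and on average they incur a mismatch of $m/(3s^2)$. So access helps exactly when $s^2\ge1/3$. Past this point, a noisy GenAI can be useful because it deters agents with small $M$, who on average lose by delegating.

The sloping part reflects a second force. A constant bias moves the GenAI's action by $\mu$, but it moves the interval of delegators by $(r/s)\mu$. If $r+\rho>1$, the interval moves further than the action. Its inner edge, where agents are plentiful, gets closer to the GenAI's action, while its outer edge moves into the thin tail. A small bias can therefore help even when the aligned GenAI is already valuable. The substance of part (i) is that no other deviation, however large, can succeed unless one of these two forces operates in some environment.

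Part (i) holds for each $(r,\rho,\sigma,M)$ separately. It therefore extends to populations in which these parameters vary across agents in any correlated way, provided $\rho\le\bar\rho_d(r)$ for every agent. This covers all scale mixtures of centered normals, such as Student and Laplace types. The boundary also falls quickly with dimension, since $\bar\rho_d\le\rho_d\sim1/d$. For example, $\rho_2\approx0.29$ and $\rho_{10}\approx0.09$.

\subsection{Implications of a Common Outside Option}

When $r+\rho\le1$, we can solve the design problem above the boundary too, provided that agents share one value of $M$. Here tastes may have any covariance matrix.

\begin{proposition}\label{prop:allornothing}
Suppose $r+\rho\le1$, $\theta\sim\mathcal N(0,\Sigma)$ with $\Sigma$ positive definite, and $M\equiv m$. Then $V(b)\le\max\{V(0),0\}$ for every $b$. So the aligned GenAI is optimal if
\[
\E\big[|\theta|^2\ \big|\ s^2|\theta|^2<m\big]\le m,
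\]
and withdrawal is optimal otherwise.
\end{proposition}

In this range, misalignment can improve on perfect alignment only if the designer would do at least as well by offering nothing. The same is true, group by group, for a designer who can condition on $M$.

\subsection{Implications for Other Type Distributions}

One might hope that Theorem~\ref{thm:main} extends to every symmetric unimodal population. It does not, but an approximate version does. We call a density \emph{symmetric unimodal} if it is even and has convex upper level sets. For $\rho<1$, let
\[
G_d(\rho)=\frac{(d+2)s^2-d}{2s^{d+2}},
\]
which is nonnegative exactly when $\rho\le\rho_d$.

\begin{proposition}\label{prop:unimodal}
Suppose $\rho<1$.
\begin{enumerate}[label=(\roman*)]
\item If $\theta$ has a symmetric unimodal density, then for every distribution of $M$,
\[
V(0)\ge G_d(\rho)\,V^*(0)\qquad\text{and}\qquad V^*(0)\ge V(b)\ \text{ for all }b .
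\]
The constant $G_d(\rho)$ cannot be increased, even for normal environments.
\item For $d=1$ and any $r>0$ and $\rho>0$, there is a symmetric uniform type distribution and a constant $M$ such that $V(b)>V(0)$ for some $b$.
\end{enumerate}
\end{proposition}

For $d=1$, the aligned GenAI secures at least 89\% of the correct-beliefs optimum when $\rho=0.2$, and at least 56\% when $\rho=1/3$. Part (i) also gives $V(0)\ge0$ for every normal covariance when $\rho\le\rho_d$. Applying Proposition~\ref{prop:allornothing} to each value of $M$, perfect alignment is therefore optimal for every $\Sigma$ and every distribution of $M$ whenever $\rho\le\min\{\rho_d,1-r\}$.

\subsection{Interpretation}

HSX estimate $r$ between $0.08$ and $0.20$, and find $r+\rho<1$ in all nine of their tasks. The relevant threshold is thus $\rho_1\approx0.423$. Four of their nine OLS estimates of $\rho$ exceed it, as do five of their six instrumental-variable estimates. Apart from the prisoner's dilemma, all of these estimates are within two standard errors of the threshold. The data therefore do not tell us which side users are on. Taken at face value, they put users close to the point where a perfectly aligned GenAI stops being reliably beneficial.

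\section{Concluding Discussion}

Under almost any misperception, some improvements in alignment lower welfare. Perfect alignment nevertheless remains the unique optimum in every normal environment as long as self-projection stays below an explicit boundary, and this boundary is exact. Reducing self-projection thus has a benefit beyond correcting individual mistakes. It lets a designer aim at the average user without knowing the dispersion of tastes or the cost of attention.

Some questions remain. Above the boundary, we identify the optimal design only when $r+\rho\le1$ and the outside option is common. Otherwise the problem reduces to a maximization over $(|\mu|,v)$, which we have not solved in closed form. For $d\ge2$ and $r+\rho>1$, we also do not determine the boundary for non-spherical covariance matrices.

\appendix
\section{Proofs}

Write $V(\mu,v;m)$ for the value of access when $M\equiv m$, and let $U(m)=V(0,0;m)$. Both are set to zero for $m\le0$. By independence, $V(b)=\E[V(\mu,v;M)]$. We use two elementary relations. First,
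\begin{equation}\label{eq:reduce}
V(\mu,v;m)\le V(\mu,0;m-r^2v),
\end{equation}
because the same types delegate on both sides and $m-v\le m-r^2v$. Second, if $r=0$ and $\theta$ is centered normal, symmetry gives
\begin{equation}\label{eq:rzero}
V(\mu,v;m)=U(m)-(v+|\mu|^2)\,\P(s^2|\theta|^2<m).
\end{equation}
We also use three standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item If $\theta$ has a symmetric unimodal density and $B$ is a centered ball, then $\P(\theta\in B+\gamma y)$ is nonincreasing in $\gamma\ge0$ for each $y$ \citep{Anderson}.
\item If $X\sim\mathcal N(y,I_d)$, then $|X|^2/2$ has the Gamma distribution with unit scale and random shape $d/2+N$, where $N$ is Poisson with mean $|y|^2/2$ \citep[Chapter 29]{JKB}.
\item Integrating a log-concave function over some of its variables gives a log-concave function of the others \citep{Prekopa}.
\end{enumerate}
Since $V^*(b)=\E\int_0^{(M-v)^+}\P(|\theta-\mu|^2<u)\,du$, (F1) implies that for symmetric unimodal types,
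\begin{equation}\label{eq:rational}
V^*(\gamma b)\ge V^*(b)\qquad\text{for all }\gamma\in[0,1].
\end{equation}

\subsection{Proof of Proposition \ref{prop:over}}

\begin{proof}
(i) Uniform over-delegation is equivalent to $\hat L\le L$ everywhere. We have
\[
L(\theta)-\hat L(\theta)=(1-s^2)|\theta|^2-2(1-rs)\,\theta\cdot\mu+(1-r^2)(v+|\mu|^2).
\]
This is nonnegative for all $\theta$ if and only if $(1-rs)^2|\mu|^2\le(1-s^2)(1-r^2)(v+|\mu|^2)$. The identity $(1-rs)^2-(1-r^2)(1-s^2)=(r-s)^2$ turns this into \eqref{eq:over}. If $r=s$, then \eqref{eq:over} always holds. If $r\ne s$, it fails for $v=0$ and $\mu\ne0$.

(ii) Suppose $r\le s$. If $s=0$, everyone delegates. Otherwise fix $M=m>v$, since nobody delegates under correct beliefs when $m\le v$. Under correct beliefs, delegators form the ball with center $\mu$ and radius $\sqrt{m-v}$. Under $(r,\rho)$ they form the ball with center $(r/s)\mu$ and the weakly larger radius $\sqrt{m-r^2v}/s$. By (F1), the second ball has at least as much probability.

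Suppose $r>s$, take $b\equiv\mu$, and let $|\mu|\to\infty$. Choose $m_0>0$ with $\P(M\ge m_0)>0$. Under correct beliefs the share of delegators is at least
\[
\P(M\ge m_0)\,\P(|\theta-\mu|^2<m_0)=\exp\{-|\mu|^2/(2\sigma^2)+O(|\mu|)\}.
\]
Under $(r,\rho)$ it is at most $\P(|r\mu-s\theta|^2<\bar m)$. This is eventually zero if $s=0$, and equals $\exp\{-(r/s)^2|\mu|^2/(2\sigma^2)+O(|\mu|)\}$ otherwise. So it is eventually the smaller share.

(iii) Let $\zeta=(\mu-\theta,\sqrt v)\in\R^{d+1}$. Then $L=|\zeta|^2$ and $\hat L=|T\zeta|^2$, where
\[
T=\begin{pmatrix}sI_d&(r-s)\mu/\sqrt v\\0&r\end{pmatrix}.
\]
Rotate so that $\mu$ lies on the last coordinate axis of $\R^d$. Then $T$ splits into $sI_{d-1}$ and a triangular $2\times2$ block with diagonal $(s,r)$. The squared singular values $\nu_-\le\nu_+$ of this block have sum $K$ and product $r^2s^2$. They bracket $s^2$, because $s$ is an eigenvalue of the block. As $\theta$ varies, the lines spanned by $\zeta$ are dense, so $\inf\hat L/L=\nu_-$ and $\sup\hat L/L=\nu_+$.

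The ratio of total losses is one unless $\hat L<m<L$ or $L<m\le\hat L$. In the first case it is $L/m<1/\nu_-$. In the second it is $m/L\le\nu_+\le1/\nu_-$. Also $1/\nu_-\ge1$. If $\nu_-<1$, choosing $\hat L/L$ close to $\nu_-$ and $m$ just above $\hat L$ brings the ratio arbitrarily close to $1/\nu_-$. Finally, $1/\nu_-=\nu_+/(r^2s^2)$ is the stated expression.
\end{proof}

\subsection{Proof of Proposition \ref{prop:harm}}

\begin{proof}
If $r=0$ or $(r,\rho)=(1,0)$, then \eqref{eq:rzero} or \eqref{eq:rational} rules out $V(\gamma b)<V(b)$. So assume $r>0$ and $(r,\rho)\ne(1,0)$.

For any $b\ne0$, we have $V(\gamma b)\to0$ as $\gamma\to\infty$. Indeed, if $v>0$ or $s=0$, eventually nobody delegates. Otherwise the share of delegators is exponentially small in $\gamma^2$, while their losses are $O(\gamma^2)$. It therefore suffices to find $b$ with $V(b)<0$, since $b$ is then worse than a large multiple of itself.

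If $r<1$, take $\mu=0$ and $\bar m<v<\bar m/r^2$. A positive share of agents delegate, and all of them have $L>M$. If $r=1$ and $0<s<1$, take $b\equiv\mu$ with $|\mu|$ large. A positive share delegate, and all of them satisfy $|\theta-\mu|\ge(1/s-1)|\mu|-\sqrt{\bar m}/s>\sqrt{\bar m}$. If $r=1$ and $s=0$, take $\mu=0$ and $(\bar m-d\sigma^2)^+<v<\bar m$. Then $V(b)=\E[(M-v-d\sigma^2)\one\{M>v\}]<0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We expand the value of a constant bias as a Poisson average of coefficients $C_n$, where $C_0$ corresponds to perfect alignment. The key step is Lemma~\ref{lem:compare}. It shows that the inequality $C_1\le C_0$ at all scales forces $C_n\le C_0$ for every $n$, so that local optimality in all environments implies global optimality.

Throughout, we drop the subscript on $H$ and $\Psi$, and write
\[
\alpha=d/2,\qquad t=s^2,\qquad \tau_j=t(\alpha+j)-\alpha .
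\]
Note that $\tau_1=1-(\alpha+1)(1-t)$, so $\tau_1\ge0$ if and only if $\rho\le\rho_d$. For $r,s>0$, write $q=s/r$ and $\kappa=1-q$.

\begin{lemma}\label{lem:boundary}
The function $\bar\rho_d$ is well defined, and is strictly decreasing on $[1-\rho_d,1]$. For $r,s>0$, we have $\rho\le\bar\rho_d(r)$ if and only if $\tau_1\ge0$ and
\begin{equation}\label{eq:key}
q^2H(x)+\frac{\kappa^2}{x}\ge(\alpha+1)(1-t)\qquad\text{for all }x>0 .
\end{equation}
\end{lemma}

\begin{proof}
Write $H(x)=\sum_ih_ix^i$, so $h_0=1$ and $h_i/h_{i-1}=(\alpha+1)/(\alpha+1+i)$. These ratios are below one and decrease to zero. Hence $H$ is entire, $H(x)<1/(1-x)$ on $(0,1)$, and $h_ih_j\ge h_{i+j}>h_{i+j+1}$. Comparing coefficients, the last inequalities give $H'<H^2$ on $(0,\infty)$.

Clearly $\Psi(0)=1$. For $\kappa\in(0,1)$, taking $x=\kappa$ gives $(1-\kappa)^2\le\Psi(\kappa)<1$, so $\Psi$ is continuous at zero. The objective defining $\Psi(\kappa)$ is strictly convex in $x$. Its minimizer solves $x\sqrt{H'(x)}=\kappa/(1-\kappa)$ and is smooth in $\kappa$. By the envelope theorem,
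\[
\Psi'(\kappa)=-2(1-\kappa)H(x)+2\kappa/x=2(1-\kappa)\big(\sqrt{H'(x)}-H(x)\big)<0 .
\]

For $r>0$, it follows that
\[
\Delta_r(s)=\Psi\big((1-s/r)^+\big)-(\alpha+1)(1-s^2)
\]
is continuous and strictly increasing in $s\in(0,1]$. Let $s_d=1-\rho_d$, so that $(\alpha+1)(1-s_d^2)=1$. If $r\le s_d$, then $\Delta_r(s_d)=0$. If $r>s_d$, then $\Delta_r(s_d)<0<\Delta_r(r)$, so the unique root lies in $(s_d,r)$ and corresponds to \eqref{eq:boundary}. This root strictly increases in $r$, because $\Delta_r(s)$ strictly decreases in $r$ when $s<r$.

Thus $\rho\le\bar\rho_d(r)$ if and only if $\Delta_r(s)\ge0$. If $\kappa>0$, this is \eqref{eq:key}, and it implies $\tau_1\ge0$ because $\Psi\le1$. If $\kappa\le0$, it is $\tau_1\ge0$, and it implies \eqref{eq:key} because $q^2H(x)\ge1$.
\end{proof}

For $z>0$ and $n\ge0$, let $p_n$ be the probability that a Gamma variable with shape $\alpha+n$ and unit scale is below $z$. Let $w_j=e^{-z}z^{\alpha+j}/\Gamma(\alpha+j+1)$. Integration by parts gives $p_n-p_{n+1}=w_n$, and so
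\begin{equation}\label{eq:gamma}
p_n=\sum_{j\ge n}w_j,\qquad zw_{j-1}=(\alpha+j)w_j,\qquad zp_n=\sum_{j\ge n+1}(\alpha+j)w_j .
\end{equation}

\begin{lemma}\label{lem:poisson}
Let $\theta\sim\mathcal N(0,\sigma^2I_d)$ and $r,s,m>0$. Set $z=m/(2t\sigma^2)$ and $\lambda=|\mu|^2/(2q^2\sigma^2)$. Then
\[
V(\mu,0;m)=2\sigma^2\sum_{n\ge0}e^{-\lambda}\frac{\lambda^n}{n!}\,C_n,\qquad
C_n=\sum_{j\ge n+1}\tau_jw_j-n\big(p_{n+1}-2\kappa p_n+\kappa^2p_{n-1}\big),
\]
where the last term is zero for $n=0$. In particular $U(m)=2\sigma^2C_0$, and this formula also holds for $r=0$.
\end{lemma}

\begin{proof}
Let $y=\mu/(q\sigma)$ and $X=y-\theta/\sigma\sim\mathcal N(y,I_d)$, so $\lambda=|y|^2/2$. The agent delegates on the event $D=\{|X|^2/2<z\}$, and $\mu-\theta=\sigma(X-\kappa y)$. Therefore
\[
\frac{V(\mu,0;m)}{2\sigma^2}=\E\Big[\Big(tz-\frac{|X|^2}2+\kappa X\cdot y-\kappa^2\lambda\Big)\one_D\Big].
\]
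Let $\pi_n=e^{-\lambda}\lambda^n/n!$. By (F2) and the identity $\lambda\pi_{n-1}=n\pi_n$,
\[
\P(D)=\sum_n\pi_np_n,\qquad
\E\Big[\frac{|X|^2}2\one_D\Big]=\sum_n\pi_n(\alpha+n)p_{n+1},\qquad
\lambda\P(D)=\sum_{n\ge1}\pi_nnp_{n-1}.
\]
Differentiating the normal density in $y$ gives
\[
\E[(X-y)\cdot y\,\one_D]=y\cdot\nabla_y\P(D)=2\lambda\frac{d\P(D)}{d\lambda}=2\sum_n\pi_n(n-\lambda)p_n .
\]
Hence $\E[X\cdot y\,\one_D]=2\sum_n\pi_nnp_n$. The total coefficient of $\pi_n$ is thus
\[
tzp_n-(\alpha+n)p_{n+1}+2n\kappa p_n-n\kappa^2p_{n-1}.
\]
By \eqref{eq:gamma}, $tzp_n-\alpha p_{n+1}=\sum_{j\ge n+1}\tau_jw_j$, so this coefficient is $C_n$. Finally, $U$ does not depend on $r$.
\end{proof}

\begin{lemma}\label{lem:compare}
For $n\ge1$, let $x_n=z/(\alpha+n)$. Then
\[
C_0-C_n\ \ge\ \sum_{j=1}^{n-1}\tau_jw_j+nw_n\Big[q^2H(x_n)+\frac{\kappa^2}{x_n}-(\alpha+1)(1-t)\Big],
\]
with equality for $n=1$.
\end{lemma}

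\begin{proof}
We have $p_{n+1}-2\kappa p_n+\kappa^2p_{n-1}=q^2p_n-w_n+\kappa^2w_{n-1}$. Also $\tau_n-n=-(\alpha+n)(1-t)$ and $w_{n-1}/w_n=1/x_n$. Hence
\[
C_0-C_n=\sum_{j=1}^{n-1}\tau_jw_j+nw_n\Big[q^2\frac{p_n}{w_n}+\frac{\kappa^2}{x_n}-\frac{\alpha+n}{n}(1-t)\Big].
\]
Now $(\alpha+n)/n\le\alpha+1$, and by \eqref{eq:gamma},
\[
\frac{p_n}{w_n}=\sum_{i\ge0}x_n^i\prod_{l=1}^i\frac{\alpha+n}{\alpha+n+l}\ \ge\ \sum_{i\ge0}x_n^i\prod_{l=1}^i\frac{\alpha+1}{\alpha+1+l}=H(x_n).
\]
Both inequalities are equalities when $n=1$.
\end{proof}

\begin{proof}[Proof of the theorem]
(i) Here $\rho\le\rho_d$, so $s>0$, $\tau_1\ge0$, and $\tau_j>0$ for $j\ge2$. Thus $C_0=\sum_{j\ge1}\tau_jw_j>0$. Differentiating $C_0=tzp_0-\alpha p_1$, and using $zp_0'=\alpha w_0$ and $p_1'=w_0$, we get
\[
\frac{dC_0}{dz}=tp_1+\tau_1w_0>0 .
\]
So $U$ is positive and strictly increasing on $(0,\infty)$. In particular $V(0)>0$.

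Fix $m>0$ and $(\mu,v)\ne(0,0)$. It remains to show that $V(\mu,v;m)<U(m)$. For $r=0$ this follows from \eqref{eq:rzero}, so let $r>0$. Lemmas~\ref{lem:boundary} and~\ref{lem:compare} give $C_n\le C_0$ for all $n$ and $z$, strictly for $n\ge3$. By Lemma~\ref{lem:poisson}, $V(\mu,0;m')\le U(m')$ for every $m'$, strictly if $\mu\ne0$ and $m'>0$. With \eqref{eq:reduce}, this yields
\[
V(\mu,v;m)\le V(\mu,0;m-r^2v)\le U(m-r^2v)\le U(m).
\]
The last inequality is strict if $v>0$. The middle one is strict if $v=0$, since then $\mu\neq0$.

(ii) If $s=0$, then $V(0)=\E[M]-d\sigma^2$. If $s>0$, then $C_0/w_1\to\tau_1<0$ as $z\to0$, so $C_0<0$ on some interval $(0,z_0]$. Once $\bar m/(2t\sigma^2)\le z_0$, we have $U(M)<0$ almost surely.

(iii) First suppose $\bar\rho_d(r)<\rho\le\rho_d$. Then $s>0$ and $\tau_1\ge0$, so by Lemma~\ref{lem:boundary} inequality \eqref{eq:key} fails at some $x$. Fix any $\sigma$, and let $M\equiv m$ with $m$ chosen so that $z=(\alpha+1)x$. The equality case of Lemma~\ref{lem:compare} gives $C_1>C_0$, and $C_0>0$ as in (i). Since $C_n=O(n)$, Lemma~\ref{lem:poisson} gives
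\[
V(\mu,0;m)=U(m)+2\sigma^2\lambda(C_1-C_0)+O(\lambda^2)>U(m)>0
\]
for all small $\mu\ne0$.

Next suppose $\rho>\rho_d$. By (ii), there are $\sigma$ and $m_1$ with $U(m_1)<0$. Take $b$ with $\mu=0$ and $v=2m_1/r^2$, so nobody with $M=m_1$ delegates. As $m\to\infty$, we have $V(0,v;m)\ge m\P(\hat L<m)-\E[L]\to\infty$. So there is $m_2>2m_1$ with $V(0,v;m_2)>0$. Let $M$ equal $m_2$ with probability $\varepsilon>0$ and $m_1$ otherwise. For small $\varepsilon$,
\[
V(b)=\varepsilon V(0,v;m_2)>0>(1-\varepsilon)U(m_1)+\varepsilon U(m_2)=V(0).
\]

Finally, let $d=1$. In both constructions $M$ takes at most two values. Let $\sigma_\omega^2$ be the largest of them, set $\sigma_e=0$, and let the law of $c$ have a strictly positive density and converge weakly to the constructed law of $M$. Then $\min\{\sigma_\omega^2,c\}$ converges weakly to the same law. The functions $U$ and $V(\mu,v;\cdot)$ are bounded on $(0,\sigma_\omega^2]$ and continuous at the values that $M$ takes. So the strict inequalities persist close to the limit.

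For the last sentence of the theorem, note that the case $r=0$ and $\rho>\bar\rho_d(0)=\rho_d$ is covered by (ii).
\end{proof}

\subsection{Proof of Proposition \ref{prop:allornothing}}

\begin{proof}
The sign of $V(0)=U(m)$ is that of $m-\E[|\theta|^2\mid s^2|\theta|^2<m]$, so it suffices to prove the inequality. For $r=0$, use \eqref{eq:rzero}. Now let $0<r\le s$, put $t=s^2$ and $k=r/s\le1$, and rotate so that $\Sigma=\operatorname{diag}(\sigma_1^2,\dots,\sigma_d^2)$. Let $Q=|\theta|^2$, with distribution function $F$.

We first show that $U^+$ is nondecreasing. With $u=m/t$, integration by parts gives
\[
U(m)=uF(u)\Big[\int_0^1\frac{F(xu)}{F(u)}\,dx-(1-t)\Big].
\]
The variable $\xi_i=\log\theta_i^2$ has a log-concave density, proportional to $\exp\{\xi_i/2-e^{\xi_i}/(2\sigma_i^2)\}$. The set $\{(\xi,\eta):\sum_ie^{\xi_i-\eta}<1\}$ is convex. By (F3), $\eta\mapsto F(e^\eta)$ is log-concave.\footnote{This is an easy special case of the (B) theorem of \citet{CFM}.} Hence $F(xu)/F(u)$ is nondecreasing in $u$ for each $x\in(0,1)$. Both factors in the display are therefore nondecreasing, and the first is positive. This proves the claim.

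Next let $m'=m-r^2v$, $X=k\mu-\theta$, and $D=\{t|X|^2<m'\}$. Then
\[
|\mu-\theta|^2\ge|X|^2+2(1-k)\,\mu\cdot X .
\]
Changing the sign of $X_i$ preserves $D$, and the density of $X$ is weakly higher on the side where $\mu_iX_i>0$. So $\E[\mu_iX_i\one_D]\ge0$ for each $i$. With \eqref{eq:reduce}, this gives $V(b)\le\E[(m'-|X|^2)\one_D]$.

Applying (F2) to each coordinate, $|X|^2$ has the law of $Q+Y$ for some $Y\ge0$ independent of $Q$. Since $t\le1$,
\[
V(b)\le\E\big[(m'-tY-Q)\,\one\{tQ<m'-tY\}\big]=\E[U(m'-tY)]\le U^+(m).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:unimodal}}

\begin{proof}
(i) By \eqref{eq:rational}, $V(b)\le V^*(b)\le V^*(0)$. For the lower bound, condition on $M$ and rescale so that $M=1$. Along any ray from the origin, the type density is a nonincreasing function $g$ of the radius. In polar coordinates, this ray contributes $A$ to $V^*(0)$ and $A-B$ to $V(0)$, where
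\begin{align*}
A&=\int_0^1(1-x^2)x^{d-1}g(x)\,dx\ \ge\ \frac{2g(1)}{d(d+2)},\\
B&=\int_1^{1/s}(x^2-1)x^{d-1}g(x)\,dx\ \le\ g(1)\int_1^{1/s}(x^2-1)x^{d-1}dx=\frac{2g(1)}{d(d+2)}\big(1-G_d(\rho)\big).
\end{align*}
Hence $A-B\ge G_d(\rho)A$, and we integrate over rays. Both bounds are equalities for constant $g$. As $\sigma\to\infty$, the normal density divided by its value at zero tends to one uniformly on bounded sets. So $V(0)/V^*(0)\to G_d(\rho)$.

(ii) Let $M\equiv1$, $h=1/s>1$, and $k=r/s>0$. Let $\theta$ be uniform on $[-h,h]$. For $b\equiv\mu$ with small $\mu\ge0$,
\[
V(b)=\frac1{2h}\int_{k\mu-h}^{h}\big(1-(\theta-\mu)^2\big)\,d\theta .
\]
The right derivative at $\mu=0$ is $k(h^2-1)/(2h)>0$.
\end{proof}

\end{document}
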